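\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\begin{document}
\title[Symmetric ground states of a supercritical problem]{A short proof of the threshold theorem for symmetric ground states of a supercritical Brezis-Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clapp, Pistoia and Szulkin considered the Brezis-Nirenberg problem with the $(k+1)$-st critical exponent in a domain of revolution. They proved that each gap of the symmetric spectrum contains a threshold which separates nonexistence from existence of symmetric ground states, and that the first threshold is positive if $k\geq2$. We give a short proof of their theorem, based on one identity for the resolvent and one change of variable. It also improves their lower bound for the first threshold, and shows that this threshold is positive in every such domain when $k=1$.
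\end{abstract}

\maketitle

\section{Introduction}

This note deals with the problem
\begin{equation}
\left\{
\begin{array}{ll}
-\Delta v=\lambda v+|v|^{p-2}v & \text{in }\Omega,\\
\hspace{0.6cm}v=0 & \text{on }\partial\Omega,
\end{array}
\right.\tag{$\wp_\lambda$}\label{prob}
\end{equation}
in the domain of revolution
\[
\Omega:=\{(y,z)\in\mathbb{R}^{k+1}\times\mathbb{R}^{N-k-1}:(|y|,z)\in\Theta\}.
\]
Here $\lambda\in\mathbb{R}$, $1\leq k\leq N-3$, and the profile $\Theta$ is a bounded smooth domain whose closure lies in $(0,\infty)\times\mathbb{R}^{N-k-1}$. The exponent $p:=\frac{2(N-k)}{N-k-2}$ is critical for $\Theta$ and supercritical for $\Omega$.

The model for \eqref{prob} is the critical problem, $k=0$, of Brezis and Nirenberg \cite{bn}. For that problem, Cerami, Fortunato and Struwe \cite{cfs} found solutions to the left of each eigenvalue. Ground states beyond the first eigenvalue were obtained by Szulkin, Weth and Willem \cite{sww} on a generalized Nehari manifold, and recently by Cheikh Ali and Premoselli \cite{cp}, who minimize a weighted eigenvalue over all weights. For $k\geq1$ and $\lambda=0$ there may be no nontrivial solution at all, as Passaseo \cite{pa} discovered.

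Let $O(k+1)$ act on the variable $y$, and let $H_0^1(\Omega)^{O(k+1)}$ be the space of invariant functions in $H^1_0(\Omega)$. On this space the energy
\[
\mathcal{J}_\lambda(v):=\frac12\int_\Omega\left(|\nabla v|^2-\lambda v^2\right)-\frac1p\int_\Omega|v|^p
\]
is of class $\mathcal{C}^1$. Following \cite{cps}, denote by $\ell_\lambda^{O(k+1)}$ the infimum of all $\tau>0$ for which some sequence of invariant functions satisfies $\mathcal{J}_\lambda(v_j)\to\tau$ and $\mathcal{J}'_\lambda(v_j)\to0$ in $H^{-1}(\Omega)$. A critical point with energy $\ell_\lambda^{O(k+1)}$ is called an $O(k+1)$\emph{-invariant ground state}. We write $\lambda_1^{[k]}<\lambda_2^{[k]}\leq\cdots$ for the eigenvalues of $-\Delta$ in $H_0^1(\Omega)^{O(k+1)}$, and put
\[
\lambda_0^{[k]}:=0,\qquad\alpha:=\min_{x\in\overline\Theta}x_1,\qquad\beta:=\max_{x\in\overline\Theta}x_1.
\]

\begin{theorem}\label{thm:main}
Let $1\leq k\leq N-3$.
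\begin{enumerate}
\item[(a)] For $\lambda\leq0$ there is no $O(k+1)$-invariant ground state of \eqref{prob}.
\item[(b)] Every nonempty interval $[\lambda_m^{[k]},\lambda_{m+1}^{[k]})$, $m\geq0$, contains a number $\lambda_{m,*}^{[k]}$ such that an $O(k+1)$-invariant ground state exists if $\lambda\in(\lambda_{m,*}^{[k]},\lambda_{m+1}^{[k]})$, and none exists if $\lambda\in[\lambda_m^{[k]},\lambda_{m,*}^{[k]})$.
\item[(c)] The first of these numbers satisfies
\[
\lambda_{0,*}^{[k]}\geq\Lambda:=\frac{(k+1)^2}{4\beta^2}>0.
\]
\end{enumerate}
\end{theorem}

This is the main result of Clapp, Pistoia and Szulkin \cite[Theorem 1.1]{cps}, with a larger constant in (c). Their bound is $\frac{(k-1)^2}{4\beta^2}$ if $3k\geq N$ and $\frac{k((p-1)k-p)}{(p\beta)^2}$ if $3k\leq N$. These are the values of $\gamma(k-1-\gamma)/\beta^2$ at $\gamma=\frac{k-1}{2}$ and $\gamma=\frac kp$, so both are at most $\frac{(k-1)^2}{4\beta^2}<\Lambda$. For $k=1$ they proved that $\lambda_{0,*}^{[1]}>0$ in thin domains and asked whether this holds for every $\Theta$ \cite[Problem 1(1)]{cps}. Part (c) shows that it does.

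The proof in \cite{cps} uses different tools for each part. Part (b) rests on the theory of the generalized Nehari manifold, on a compactness theorem for Palais-Smale sequences, and on an estimate for the interaction of concentrating functions with eigenfunctions, which needs unique continuation. Part (a) comes from the Pucci-Serrin identity with Passaseo's vector field and a comparison of domains. Part (c) comes from a substitution $u=f(x_1)w$ and an optimization in $f$.

We replace these tools by two computations. The first is the resolvent identity \eqref{key}, which leads to a formula for the ground state level and to its monotonicity in $\lambda$. The second consists in taking the weighted length in the $x_1$-direction as a new coordinate. It gives a sharp Sobolev inequality with an $L^2$-remainder, from which we read off (a), (c), and the upper bound for the level needed in (b). Apart from basic facts on Sobolev spaces and eigenfunction expansions, the only result we quote is Ekeland's variational principle.

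Several of the ideas have earlier sources. Working with the resolvent is the dual method of Clarke and Ekeland, which Ambrosetti and Struwe \cite{as} applied to the Brezis-Nirenberg problem. Dual ground state levels at the critical exponent are studied by Ev\'equoz and Ye\c{s}il \cite{ey}, and the relation between dual and ordinary ground states by Mandel \cite[Appendix]{m}. The argument showing that a weak limit is nontrivial is that of \cite{bn}. Changes of a single coordinate are a familiar device for power weights, see e.g.\ \cite{cr}. The reduction to $\Theta$, and the way in which the threshold is extracted from strict monotonicity, are as in \cite{cps}.

Section \ref{sec:dual} treats a critical problem with an arbitrary weight. Section \ref{sec:sobolev} contains the Sobolev inequality and the resulting nonexistence statement. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}, and Section \ref{sec:comments} collects some comments.

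\section{Ground states of a weighted critical problem}\label{sec:dual}

Let $\Theta$ be a bounded smooth domain in $\mathbb{R}^n$, $n\geq3$, let $a$ be a positive continuous function on $\overline\Theta$, and consider
\begin{equation}
-\operatorname{div}(a\nabla u)=\lambda au+a|u|^{p-2}u\quad\text{in }\Theta,\qquad u=0\quad\text{on }\partial\Theta,\label{crit}
\end{equation}
with $p:=\frac{2n}{n-2}$. The conjugate exponent is $q:=\frac{2n}{n+2}$. In $H:=H_0^1(\Theta)$ and $L^r:=L^r(\Theta)$ we use the norms
\[
\|u\|:=\Big(\int_\Theta a|\nabla u|^2\Big)^{1/2},\qquad|u|_r:=\Big(\int_\Theta a|u|^r\Big)^{1/r},
\]
and we embed $L^q$ in $H^*$ by $\langle f,u\rangle:=\int_\Theta afu$. Define $A_\lambda:H\to H^*$ and $g:L^p\to L^q$ by
\[
\langle A_\lambda u,\varphi\rangle:=\int_\Theta a(\nabla u\cdot\nabla\varphi-\lambda u\varphi),\qquad g(u):=|u|^{p-2}u.
\]
Then $|g(u)|_q^q=|u|_p^p$ and, by H\"older's inequality, $g$ is Lipschitz on bounded sets. The functional associated with \eqref{crit} is $J_\lambda(u):=\frac12\langle A_\lambda u,u\rangle-\frac1p|u|_p^p$. It satisfies
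\begin{equation}
J'_\lambda(u)=A_\lambda u-g(u),\qquad J_\lambda(u)=\frac1n|u|_p^p+\frac12\langle J'_\lambda(u),u\rangle.\label{energy}
\end{equation}

We call $(u_j)$ a $(PS)_\tau$-sequence for $J_\lambda$ if $J_\lambda(u_j)\to\tau$ and $J_\lambda'(u_j)\to0$ in $H^*$. For such a sequence, \eqref{energy} gives
\[
\|u_j\|^2=2J_\lambda(u_j)+\lambda|u_j|_2^2+\tfrac2p|u_j|_p^p\leq C(1+|u_j|_p^p)\leq C'(1+\|u_j\|).
\]
So it is bounded and, by \eqref{energy} again,
\begin{equation}
\lim_{j\to\infty}\langle A_\lambda u_j,u_j\rangle=\lim_{j\to\infty}|u_j|_p^p=n\tau.\label{ps}
\end{equation}
Let $\ell_\lambda$ be the infimum of all $\tau>0$ for which $J_\lambda$ has a $(PS)_\tau$-sequence. A \emph{ground state} of $J_\lambda$ is a critical point at the level $\ell_\lambda$. Considering a constant sequence, we see that every critical point $u\neq0$ satisfies $J_\lambda(u)=\frac1n|u|_p^p\geq\ell_\lambda$.

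Palais-Smale sequences will be produced by the following form of Ekeland's principle \cite{e}.
\begin{enumerate}
\item[(E)] \emph{If $F\geq0$ is a $\mathcal{C}^1$-function on a Banach space and $F(\tilde x_j)\to0$, then there are $x_j$ with $x_j-\tilde x_j\to0$, $F(x_j)\to0$ and $F'(x_j)\to0$.}
\end{enumerate}

Let $0<\lambda_1<\lambda_2\leq\cdots$ be the eigenvalues of $A_0e=\lambda e$, with eigenfunctions $e_i$ which are orthonormal for $|\cdot|_2$. The intervals $T_0:=(-\infty,\lambda_1)$ and $T_m:=[\lambda_m,\lambda_{m+1})$, $m\geq1$, cover $\mathbb{R}$. If $\nu$ is an interior point of $T_m$, then $A_\nu$ has a bounded symmetric inverse $K_\nu:H^*\to H$, and
\[
\langle f,K_\nu f\rangle=\sum_{i}\frac{\langle f,e_i\rangle^2}{\lambda_i-\nu}\qquad\text{for }f\in H^*.
\]
Hence the supremum below is finite, and the choice $f=e_{m+1}$ shows that
\begin{equation}
M_\nu:=\sup_{f\in L^q\smallsetminus\{0\}}\frac{\langle f,K_\nu f\rangle}{|f|_q^2}\geq\frac{1}{(\lambda_{m+1}-\nu)|e_{m+1}|_q^2}>0.\label{M}
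\end{equation}
Finally, set
\[
\sigma:=\inf_{u\in H\smallsetminus\{0\}}\frac{\|u\|^2}{|u|_p^2},\qquad\kappa:=\frac1n\sigma^{n/2}.
\]

\begin{theorem}\label{thm:dual}
Let $\nu$ be an interior point of $T_m$, and let $\lambda\in T_m$ with $\lambda\leq\nu$.
\begin{enumerate}
\item[(a)] $\ell_\lambda\geq\ell_\nu=\frac1nM_\nu^{-n/2}>0$. In particular, ground states are nontrivial.
\item[(b)] If $\lambda<\nu$ and $J_\lambda$ has a ground state, then $\ell_\lambda>\ell_\nu$.
\item[(c)] If $\ell_\nu<\kappa$, then $J_\nu$ has a ground state.
\end{enumerate}
\end{theorem}

\begin{proof}
For $u=\sum_ic_ie_i\in H$ we have $\langle A_\lambda u,e_i\rangle=(\lambda_i-\lambda)c_i$. Therefore
\begin{equation}
\langle A_\lambda u,K_\nu A_\lambda u\rangle-\langle A_\lambda u,u\rangle=(\nu-\lambda)\sum_i\frac{\lambda_i-\lambda}{\lambda_i-\nu}\,c_i^2\geq0.\label{key}
\end{equation}
Indeed, no eigenvalue lies in $(\lambda,\nu]$, so every term of the sum is nonnegative. The inequality is strict if $\lambda<\nu$ and $A_\lambda u\neq0$.

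(a):\quad Let $(u_j)$ be a $(PS)_\tau$-sequence for $J_\lambda$ with $\tau>0$. It is bounded and $A_\lambda u_j-g(u_j)\to0$ in $H^*$. So \eqref{ps} and \eqref{key} yield
\begin{equation}
n\tau\leq\liminf_{j\to\infty}\langle g(u_j),K_\nu g(u_j)\rangle\leq M_\nu\lim_{j\to\infty}|g(u_j)|_q^2=M_\nu(n\tau)^{1+2/n}.\label{lower}
\end{equation}
Thus $\ell_\lambda\geq d:=\frac1nM_\nu^{-n/2}$. As this includes the case $\lambda=\nu$, it remains to find a $(PS)_d$-sequence for $J_\nu$.

The function $F(f):=M_\nu|f|_q^2-\langle f,K_\nu f\rangle$ is of class $\mathcal{C}^1$ on $L^q$, and its infimum on every sphere centered at the origin is $0$. We apply (E), starting from the sphere $M_\nu|f|_q^{2-q}=1$, and get $f_j\in L^q$ such that
\[
M_\nu|f_j|_q^{2-q}\to1,\qquad\tfrac12F'(f_j)=M_\nu|f_j|_q^{2-q}\,|f_j|^{q-2}f_j-K_\nu f_j\to0\quad\text{in }L^p.
\]
The sequence $u_j:=K_\nu f_j$ is then bounded in $H$, and $u_j-|f_j|^{q-2}f_j\to0$ in $L^p$. Since $g(|f_j|^{q-2}f_j)=f_j$, it follows that $J'_\nu(u_j)=f_j-g(u_j)\to0$ in $L^q$, hence in $H^*$. Moreover, $\lim|u_j|_p^p=\lim|f_j|_q^q=M_\nu^{-n/2}$, because $\frac q{2-q}=\frac n2$. By \eqref{energy}, $J_\nu(u_j)\to d$.

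(b):\quad A ground state $u$ of $J_\lambda$ satisfies $A_\lambda u=g(u)\neq0$, so \eqref{key} is strict. Hence \eqref{lower}, applied to $u_j=u$ and $\tau=\ell_\lambda$, is strict as well. This means that $\ell_\lambda>d=\ell_\nu$.

(c):\quad Let $(u_j)$ be the $(PS)_{\ell_\nu}$-sequence constructed in (a). Along a subsequence, $u_j\to u$ weakly in $H$, strongly in $L^2$ and a.e. Then $g(u_j)\rightharpoonup g(u)$ in $L^q$, so $J_\nu'(u)=0$. By \eqref{ps} and Fatou's lemma, $J_\nu(u)=\frac1n|u|_p^p\leq\ell_\nu$. If $u$ were $0$, then \eqref{ps} would give
\[
n\ell_\nu=\lim_{j\to\infty}\|u_j\|^2\geq\sigma\lim_{j\to\infty}|u_j|_p^2=\sigma(n\ell_\nu)^{1-2/n},
\]
that is, $\ell_\nu\geq\kappa$. So $u$ is a nontrivial critical point, and therefore $J_\nu(u)=\ell_\nu$.
\end{proof}

\section{A sharp Sobolev inequality and nonexistence of ground states}\label{sec:sobolev}

From now on $\Theta$, $\alpha$, $\beta$ and $\Lambda$ are as in the introduction, $n:=N-k$, the points of $\Theta$ are written as $(t,z)\in(\alpha,\beta)\times\mathbb{R}^{n-1}$, and
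\[
a=a(t):=(t/\alpha)^k.
\]
Let $S$ be the best constant in Sobolev's inequality $\int|\nabla U|^2\geq S(\int|U|^p)^{2/p}$ for $U\in\mathcal{C}_c^\infty(\mathbb{R}^n)$. By translation and dilation invariance, it is also the best constant for functions supported in any given nonempty open set.

\begin{theorem}\label{thm:sobolev}
For this weight $\sigma=S$, and
\begin{equation}
\|u\|^2\geq S|u|_p^2+\Lambda|u|_2^2\qquad\text{for all }u\in H.\label{sobolev}
\end{equation}
\end{theorem}

\begin{proof}
By density we may assume that $u\in\mathcal{C}_c^\infty(\Theta)$. Define $U\in\mathcal{C}_c^\infty(\mathbb{R}^n)$ by
\[
U(s,z):=u(t,z),\qquad s:=\int_\alpha^ta(r)\,dr=\frac{ta-\alpha}{k+1},
\]
and by $0$ outside the image of $\Theta$. Since $ds=a\,dt$ and $u_t=aU_s$, we have
\begin{equation}
|u|_r^r=\int|U|^r\,ds\,dz,\qquad\|u\|^2=\int|\nabla U|^2\,ds\,dz+\int(a^2-1)U_s^2\,ds\,dz.\label{change}
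\end{equation}
The first term of $\|u\|^2$ is at least $S|u|_p^2$. As for the second, $k\geq1$ implies that $a\geq t/\alpha\geq1$, so $\alpha\geq t/a$ and
\begin{equation}
0\leq s\leq\frac{\beta}{k+1}\Big(a-\frac1a\Big).\label{s}
\end{equation}
Hence $4\Lambda s^2\leq(a-\frac1a)^2\leq a^2-1$. An integration by parts gives $\int U^2=-2\int sUU_s$, and the Cauchy-Schwarz inequality turns this into Hardy's inequality $\int U^2\leq4\int s^2U_s^2$. Therefore
\[
\int(a^2-1)U_s^2\geq4\Lambda\int s^2U_s^2\geq\Lambda\int U^2=\Lambda|u|_2^2.
\]
This proves \eqref{sobolev}, and so $\sigma\geq S$. Functions supported in the nonempty open set $\Theta\cap\{1<a<1+\varepsilon\}$ show that $\sigma\leq(1+\varepsilon)S$ for every $\varepsilon>0$.
\end{proof}

\begin{corollary}\label{cor}
For every $\lambda\in\mathbb{R}$ we have $\ell_\lambda\leq\kappa=\frac1nS^{n/2}$. If $\lambda<\Lambda$, then $J_\lambda$ has no ground state.
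\end{corollary}

\begin{proof}
Since $\sigma=S$, the function $G(u):=\|u\|^2-S|u|_p^2$ is nonnegative on $H$, and its infimum on the set $|u|_p^{p-2}=S$ is $0$. By (E), there is a sequence $(u_j)$, necessarily bounded in $H$, such that
\[
|u_j|_p^{p-2}\to S,\qquad G(u_j)\to0,\qquad\tfrac12G'(u_j)=A_0u_j-S|u_j|_p^{2-p}g(u_j)\to0.
\]
By \eqref{sobolev}, $\Lambda|u_j|_2^2\leq G(u_j)\to0$. Consequently $J'_\lambda(u_j)=A_0u_j-\lambda u_j-g(u_j)\to0$ for every $\lambda$, and $J_\lambda(u_j)\to\kappa$ by \eqref{energy}. Thus $\ell_\lambda\leq\kappa$.

If $\lambda<\Lambda$ and $u\neq0$ is a critical point of $J_\lambda$, then \eqref{sobolev} gives $|u|_p^p=\|u\|^2-\lambda|u|_2^2>S|u|_p^2$. Hence $J_\lambda(u)=\frac1n|u|_p^p>\kappa\geq\ell_\lambda$. As ground states are nontrivial, there are none.
\end{proof}

\section{Thresholds for symmetric ground states of the supercritical problem}\label{sec:proof}

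The formula $v(y,z)=u(|y|,z)$ defines an isomorphism of $H$ onto $H_0^1(\Omega)^{O(k+1)}$. Polar coordinates in $y$ give
\[
\int_\Omega|\nabla v|^2=c\|u\|^2,\qquad\int_\Omega|v|^r=c|u|_r^r,\qquad\text{where }c:=\alpha^k|\mathbb{S}^k|.
\]
So $\lambda_m^{[k]}=\lambda_m$ for $m\geq1$, and $\mathcal{J}_\lambda(v)=cJ_\lambda(u)$. The invariant distribution $\mathcal{J}'_\lambda(v)=-\Delta v-\lambda v-|v|^{p-2}v$ takes the same value on a test function and on its $O(k+1)$-average. Averaging does not increase the Dirichlet norm, so the norm of $\mathcal{J}'_\lambda(v)$ in $H^{-1}(\Omega)$ can be computed on invariant functions. It follows that $\ell_\lambda^{O(k+1)}=c\,\ell_\lambda$, and that the $O(k+1)$-invariant ground states of \eqref{prob} correspond exactly to the ground states of $J_\lambda$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a):\quad This is contained in Corollary \ref{cor}.

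(b):\quad Set $\lambda_0:=0$ and let $\lambda_m<\lambda_{m+1}$. By Theorem \ref{thm:dual}(a) and \eqref{M}, $\ell_\nu$ is nonincreasing in $(\lambda_m,\lambda_{m+1})$ and tends to $0$ as $\nu\nearrow\lambda_{m+1}$. Hence
\[
\lambda_{m,*}^{[k]}:=\inf\{\nu\in(\lambda_m,\lambda_{m+1}):\ell_\nu<\kappa\}
\]
belongs to $[\lambda_m,\lambda_{m+1})$, and $\ell_\nu<\kappa$ for all $\nu\in(\lambda_{m,*}^{[k]},\lambda_{m+1})$. For these $\nu$, Theorem \ref{thm:dual}(c) provides a ground state.

Suppose that $J_\lambda$ had a ground state for some $\lambda\in[\lambda_m,\lambda_{m,*}^{[k]})$, and choose $\nu\in(\lambda,\lambda_{m,*}^{[k]})$. Theorem \ref{thm:dual}(b) and Corollary \ref{cor} would give $\ell_\nu<\ell_\lambda\leq\kappa$, contrary to the definition of $\lambda_{m,*}^{[k]}$.

(c):\quad Ground states exist throughout the nonempty interval $(\lambda_{0,*}^{[k]},\lambda_1)$, and by Corollary \ref{cor} they do not exist for $\lambda<\Lambda$. Hence $\lambda_{0,*}^{[k]}\geq\Lambda$.
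\end{proof}

\section{Comments and remaining questions}\label{sec:comments}

In thin domains the same proof gives more. Multiplying \eqref{s} by the obvious bound $s\leq(\beta-\alpha)a$, we get $s^2\leq\frac{\beta(\beta-\alpha)}{k+1}(a^2-1)$. If this is used in \eqref{change}, the result is
\[
\lambda_{0,*}^{[k]}\geq\frac{k+1}{4\beta(\beta-\alpha)}.
\]
So, for fixed $\beta$, the first threshold tends to infinity as the width $\beta-\alpha$ tends to $0$.

On the way to their main theorem, the authors of \cite{cps} prove results of independent interest, on equations with three different weights and on the absence of all nontrivial solutions when $\Theta$ is doubly starshaped. We have neither used nor reproved those results. The following two questions from \cite[Problem 1]{cps} are also not settled by our argument.

\begin{problem}
Decide whether $\lambda_{m,*}^{[k]}>\lambda_m^{[k]}$ when $m\geq1$, and whether an $O(k+1)$-invariant ground state exists at the threshold $\lambda=\lambda_{m,*}^{[k]}$.
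\end{problem}

By Theorem \ref{thm:dual}(a), the first question concerns a linear operator. The inequality $\lambda_{m,*}^{[k]}>\lambda_m^{[k]}$ holds if and only if, for some $\nu\in(\lambda_m,\lambda_{m+1})$, one has $\langle f,K_\nu f\rangle\leq S^{-1}|f|_q^2$ for all $f\in L^q$.

\end{document}
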